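# A short proof of the law of large numbers and central limit theorem for wide two-layer networks trained by noisy mini-batch SGD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Descours, Guillin, Michel and Nectoux proved a trajectorial law of large numbers and central limit theorem for the empirical measure of the weights of a two-layer network trained by noisy mini-batch SGD. We derive both theorems, at full strength, from one deterministic stability lemma, one Taylor expansion, and the invariance principle for independent summands. The fluctuation process is a fixed continuous linear image of a sum of independent terms plus a negligible error, so no tightness argument for it is needed. The proof removes the assumption of compactly supported initialization. It also identifies the limit at and below the critical noise exponent 3/4.

## 1. Results

### 1.1 The model

Data $z=(x,y)\in\mathcal X\times\mathbb R$ have law $\pi$, where $\mathcal X$ is a subset of a Euclidean space. Let $\sigma_*:\mathbb R^d\times\mathcal X\to\mathbb R$ be the activation and write $\sigma_x=\sigma_*(\cdot,x)$. Fix a learning rate $\alpha$ and define vector fields on $\mathbb R^d$ by
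$$V_z[\mu]=\alpha\big(y-\langle\sigma_x,\mu\rangle\big)\nabla\sigma_x,\qquad V[\mu]=\int V_z[\mu]\,\pi(dz),\qquad U[\xi]=-\alpha\int\langle\sigma_x,\xi\rangle\nabla\sigma_x\,\pi(dz).$$
Thus $V[\mu]-V[\mu']=U[\mu-\mu']$. For $\beta\in(1/2,\infty]$, with $N^{-\infty}=0$, the algorithm is
$$W^i_{k+1}=W^i_k+\frac1{N|B_k|}\sum_{z\in B_k}V_z[\nu_k](W^i_k)+\frac{\varepsilon^i_k}{N^{\beta}},\qquad \nu_k=\frac1N\sum_{i=1}^N\delta_{W^i_k}.\tag{1}$$
Set $\mu^N_t=\nu_{\lfloor Nt\rfloor}$. Let $\mathcal F_k$ be generated by the initial weights and by the batches and noises of index less than $k$.

Fix $j>d/2$ and $p\ge 2j+3$. We assume (H1)–(H3) throughout.

* **(H1)** $\sigma_*$ and each of its $w$-derivatives are bounded and continuous.
* **(H2)** The $W_0^i$ are i.i.d. with law $\mu_0$, and $\int|w|^p d\mu_0+\int|y|^p d\pi<\infty$.
* **(H3)** The batch $B_k$ is independent of $\mathcal F_k$. Given its size $|B_k|\ge1$, its entries are i.i.d. with law $\pi$. The vector $(\varepsilon_k^i)_{i\le N}$ is independent of $\mathcal F_k$, and its entries are pairwise independent with law $\mathcal N(0,I_d)$.

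For the central limit theorem we add:

* **(H4)** $\mathbb E[1/|B_k|]\to\kappa$ as $k\to\infty$.

For an integer $L\ge0$, let $H^L$ be the completion of $C_c^\infty(\mathbb R^d)$ for the norm
$$\|f\|_L^2=\sum_{|a|\le L}\int\frac{|\partial^af(w)|^2}{1+|w|^{2j}}\,dw,$$
and let $H^{-L}$ be its dual. We write $(\mathcal P_\gamma,\mathsf W_\gamma)$ for Wasserstein space and $\mathcal D$ for Skorokhod space.

### 1.2 The theorems

**Theorem 1 (law of large numbers).** *Let $\beta>1/2$. The equation*
$$\langle f,\bar\mu_t\rangle=\langle f,\mu_0\rangle+\int_0^t\langle V[\bar\mu_s]\cdot\nabla f,\bar\mu_s\rangle\,ds,\qquad f\in C_b^\infty,\ t\ge0,\tag{2}$$
*has a unique solution in $C(\mathbb R_+,\mathcal P_1)$. For $1\le\gamma<p$ and $T<\infty$, we have $\sup_{t\le T}\mathsf W_\gamma(\mu^N_t,\bar\mu_t)\to0$ in probability. In particular, $\mu^N\to\bar\mu$ in probability in $\mathcal D(\mathbb R_+,\mathcal P_\gamma)$.*

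Fix an integer $K\ge\lfloor d/2\rfloor+9$. A *G-process* is a continuous centred Gaussian process $\mathscr G$ in $H^{-K-1}$ with
$$\operatorname{Cov}\big(\langle f,\mathscr G_s\rangle,\langle g,\mathscr G_t\rangle\big)=\kappa\int_0^{s\wedge t}\operatorname{Cov}_{z\sim\pi}\big(\langle V_z[\bar\mu_r]\cdot\nabla f,\bar\mu_r\rangle,\ \langle V_z[\bar\mu_r]\cdot\nabla g,\bar\mu_r\rangle\big)\,dr.$$
The fluctuation equation is: almost surely, for all $f\in H^{K+1}$ and $t\ge0$,
$$\langle f,\eta_t\rangle=\langle f,\eta_0+\mathscr G_t\rangle+\int_0^t\Big(\langle V[\bar\mu_s]\cdot\nabla f,\eta_s\rangle+\langle U[\eta_s]\cdot\nabla f,\bar\mu_s\rangle\Big)ds.\tag{3}$$
A *weak solution* is a continuous $H^{-K}$-valued process $\eta$ satisfying (3) for a G-process whose increments after each time $s$ are independent of $(\eta_r)_{r\le s}$. Since (3) makes $\mathscr G$ adapted to $\eta$, it follows that $\mathscr G$ is independent of $\eta_0$.

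**Theorem 2 (central limit theorem).** *Let $\beta>3/4$ and assume (H4). Then $\eta^N=\sqrt N(\mu^N-\bar\mu)$ converges in law in $\mathcal D(\mathbb R_+,H^{-K})$. The limit is the weak solution of (3), unique in law, for which $\eta_0$ is centred Gaussian with covariance $\operatorname{Cov}_{\mu_0}(f,g)$.*

**Theorem 3 (stronger noise).** *Put $b_t=\frac12\int_0^t\Delta\bar\mu_s\,ds$.*

1. *If $\beta=3/4$ and (H4) holds, the conclusion of Theorem 2 holds with $\mathscr G_t+b_t$ in place of $\mathscr G_t$ in (3).*
2. *If $1/2<\beta<3/4$, then $N^{2\beta-1}(\mu^N-\bar\mu)$ converges in probability, locally uniformly in $H^{-K}$, to the solution of (3) with $b_t$ in place of $\eta_0+\mathscr G_t$. This solution is not identically zero, so $(\eta^N)$ is not tight.*

**Theorems 1 and 2 contain Theorems 1 and 2 of [1].** Take
$$j=\lceil d/2\rceil+2,\qquad \gamma=4\lceil d/2\rceil+5,\qquad p=8(\gamma+1),\qquad K=J_0-1\ge4\lceil d/2\rceil+7.$$
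Assumptions A1–A5 of [1] give (H1)–(H3), and A7 gives (H4) with $\kappa=\mathbb E[1/|B_\infty|]$. Assumption A6, that $\mu_0$ has compact support, is not needed.

On two points we follow the restatement of these theorems in [2]. First, the noise vector is jointly independent of $\mathcal F_k$, as the proof in [1] also requires. Second, the definition of weak solution includes an independence condition, which [1] omits. Uniqueness in law needs such a condition, because (3) recovers the pair $(\eta_0,\mathscr G)$ from $\eta$.

### 1.3 Previous work and what is new

Laws of large numbers for such networks were proved by Mei, Montanari and Nguyen [4] by coupling, and by Sirignano and Spiliopoulos [5] by compactness. The central limit theorem for plain SGD is due to Sirignano and Spiliopoulos [6]. Related fluctuation theorems cover gradient flow [7] and a continuous-time SPDE model [8].

To my knowledge, the only existing proof of the central limit theorem for (1) is that of [1], completed in [2] and used in that form in [3]. It follows the Hilbertian method of Fernandez and Méléard [9], and its steps are:

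* an auxiliary independent particle system, and an energy estimate resting on a commutator bound;
* tightness, through a chain of Hilbert–Schmidt embeddings between spaces with different weights;
* continuity and identification of limit points;
* a passage from pathwise to weak uniqueness, which needs the further independence argument supplied in [2].

The law of large numbers in [1] has its own tightness, identification and uniqueness arguments.

The proof below uses none of these steps. The new point is that a single linear estimate, Lemma 1, is enough. The estimate may lose a derivative on the forcing term, because the feedback $U[\xi]$ is smooth however rough $\xi$ is. It gives uniqueness for (2), the law of large numbers with a rate, well-posedness of (3), and the continuity that yields the central limit theorem. Independence of $\eta_0$ and $\mathscr G$ comes from an approximation in which it already holds at finite $N$.

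The removal of A6 and Theorem 3 also appear to be new. At $\beta=3/4$, [1] treats only subsequential limits, for $d=1$ and the test function $w^2$.

The ingredients are classical. Writing fluctuations as a continuous image of the driving noise is Kurtz's method for density-dependent Markov chains [12, Ch. 11], and is close in spirit to Tanaka [11]. Linearization along mean-field characteristics goes back to Braun and Hepp [10] and is used in [7]. In [2], a backward transport equation gives the covariance of the limit once the central limit theorem is known. The decomposition in Lemma 2 is that of [1, 5], and we prove it afresh.

## 2. Notation and the limit path

Fix an arbitrary $T<\infty$. Constants $C$ are deterministic. They may depend on $T$, the model and the Sobolev indices, but not on $N$.

A *path* in $H^{-L}$ is a measurable, locally bounded map $h:\mathbb R_+\to H^{-L}$. We put
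$$|h|_{-L}=\sup_{t\le T}\|h_t\|_{-L}.$$
The spaces are separable, so weak measurability suffices. The inclusion $H^{-L}\subset H^{-L-1}$ has norm at most one.

Set $J=\lfloor d/2\rfloor+4$ and $\rho(w)=(1+|w|^2)^{j/2}$. Note that $K\ge J+5$. Sobolev's inequality on the unit ball around $w$ gives, for $|a|\le3$ and probability measures $\mu$,
$$|\partial^af(w)|\le C\rho(w)\|f\|_J,\qquad\text{hence}\qquad\|\partial^a\mu\|_{-J}\le C\langle\rho,\mu\rangle.\tag{4}$$

Since $\rho^{-2}$ is integrable, a cutoff shows that $C_b^\infty\subset H^L$. By (H1), the map $x\mapsto\sigma_x$ is bounded and continuous in every $H^L$. Define $\langle f,\operatorname{div}(v\xi)\rangle=-\langle v\cdot\nabla f,\xi\rangle$. The bound on $\sigma_x$ and Leibniz's rule give, for all $\ell$ and $L$,
$$\|U[\xi]\|_{C_b^\ell}\le C\|\xi\|_{-L},\qquad \|\operatorname{div}(v\xi)\|_{-L-1}\le C\|v\|_{C_b^L}\|\xi\|_{-L}.\tag{5}$$

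For probability measures that integrate $\rho$, put
$$q_z(\mu)=-\operatorname{div}(V_z[\mu]\mu),\qquad q(\mu)=\int q_z(\mu)\,\pi(dz)=-\operatorname{div}(V[\mu]\mu).$$
Then
$$\|q_z(\mu)\|_{-J}\le C(1+|y|)\langle\rho,\mu\rangle,\tag{6}$$
$$\|q_z(\mu)-q_z(\mu')\|_{-J-2}\le C(1+|y|)\langle\rho,\mu'\rangle\,\|\mu-\mu'\|_{-J-1}.\tag{7}$$
Indeed, (6) follows from (4). For (7), apply the second bound of (5) to the two terms of $V_z[\mu](\mu-\mu')+(V_z[\mu]-V_z[\mu'])\mu'$.

**A solution of (2).** By (H1), the map
$$u\longmapsto V[(\mathrm{id}+u)_\#\mu_0]\circ(\mathrm{id}+u)$$
is bounded and Lipschitz on the Banach space $C_b(\mathbb R^d;\mathbb R^d)$. Let $u_t$ be its integral curve with $u_0=0$, and set $\bar\mu_t=(\mathrm{id}+u_t)_\#\mu_0$. By the chain rule, $\bar\mu$ solves (2).

Since $\|u_t-u_s\|_\infty\le C|t-s|$, the path $\bar\mu$ is Lipschitz in $\mathcal P_p$. By (6), equation (2) therefore reads
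$$\bar\mu_t=\mu_0+\int_0^tq(\bar\mu_s)\,ds\quad\text{in }H^{-J}.$$
In particular $\bar\mu$ is continuous in $H^{-J}$, and $v_t:=V[\bar\mu_t]$ is continuous in every $C_b^\ell$. We shall use the exact identity
$$q(\mu)-q(\bar\mu_t)=-\operatorname{div}\big(v_t\,(\mu-\bar\mu_t)+U[\mu-\bar\mu_t]\,\mu\big).\tag{8}$$

## 3. The stability lemma

**Lemma 1.** *Let $m$ and $h$ be paths in $H^{-L}$. There is exactly one path $e$ in $H^{-L-1}$ such that*
$$e_t=h_t-\int_0^t\operatorname{div}\big(v_se_s+U[e_s]m_s\big)\,ds,\qquad t\ge0,\tag{9}$$
*the integral being taken in $H^{-L-2}$. It satisfies*
$$|e|_{-L-1}\le C\exp\big(C|m|_{-L}\big)\,|h|_{-L}.$$

*Proof.* Let $\Phi_{s,t}$ be the flow of $v$ from time $s$ to time $t$. Its inverse is $\Phi_{t,s}$, and $\Phi_{s,t}-\mathrm{id}$ is bounded in every $C_b^\ell$, uniformly for $s,t\le T$.

Put $f_{s,t}=f\circ\Phi_{s,t}$. The chain rule, a change of variables and the bound $\rho\circ\Phi_{s,t}\le C\rho$ give $\|f_{s,t}\|_{L+1}\le C\|f\|_{L+1}$. So the formula $\langle f,P_{s,t}\xi\rangle=\langle f_{s,t},\xi\rangle$ defines uniformly bounded operators $P_{s,t}$ on $H^{-L-1}$. For $f\in C_c^\infty$,
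$$\partial_sf_{s,t}=-v_s\cdot\nabla f_{s,t},\qquad\partial_tf_{s,t}=(v_t\cdot\nabla f)_{s,t}.$$
These derivatives exist and are continuous in every $H^\ell$, because all $w$-derivatives are jointly continuous and the supports stay in a compact set.

For paths $u,F$ in $H^{-L-1}$ we claim Duhamel's formula:
$$u_t=\int_0^t\big(F_s-\operatorname{div}(v_su_s)\big)ds\ \ \text{for all }t\quad\Longleftrightarrow\quad u_t=\int_0^tP_{s,t}F_s\,ds\ \ \text{for all }t.$$
If the left side holds, the product rule gives $\frac d{ds}\langle f_{s,t},u_s\rangle=\langle f_{s,t},F_s\rangle$ almost everywhere, and we integrate over $[0,t]$. If the right side holds, insert $f_{s,t}=f+\int_s^t(v_r\cdot\nabla f)_{s,r}\,dr$ and use Fubini's theorem to get
$$\langle f,u_t\rangle=\int_0^t\langle f,F_s\rangle\,ds+\int_0^t\langle v_r\cdot\nabla f,u_r\rangle\,dr.$$
This proves the claim.

Applied to $u=e-h$, the claim shows that (9) is equivalent to $e=\tilde h+\mathcal Ae$, where
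$$\tilde h_t=h_t-\int_0^tP_{s,t}\operatorname{div}(v_sh_s)\,ds,\qquad(\mathcal Ae)_t=-\int_0^tP_{s,t}\operatorname{div}(U[e_s]m_s)\,ds.$$
By (5), for $t\le T$,
$$|\tilde h|_{-L-1}\le C|h|_{-L},\qquad\|(\mathcal Ae)_t\|_{-L-1}\le C|m|_{-L}\int_0^t\|e_s\|_{-L-1}\,ds.$$
Hence $\mathcal A^n$ has norm at most $(CT|m|_{-L})^n/n!$ for $|\cdot|_{-L-1}$. The unique solution is $e=\sum_{n\ge0}\mathcal A^n\tilde h$, and the bound follows. ∎

For $L\ge J$ and $m=\bar\mu$, denote the solution by $e=Sh$. By uniqueness, $S$ is linear and does not depend on $L$. For every $T$,
$$|Sh|_{-L-1}\le C|h|_{-L}.\tag{10}$$
In particular, $(Sh)_t$ depends only on $h|_{[0,t]}$.

By (9) and (5), $Sh-h$ is locally Lipschitz in $H^{-L-2}$. So $S$ maps $\mathcal D(\mathbb R_+,H^{-L})$ to $\mathcal D(\mathbb R_+,H^{-L-2})$ and preserves continuity of paths. Skorokhod convergence to a continuous path is locally uniform convergence. Therefore, by (10), **$S$ is continuous at every continuous path.**

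## 4. One Taylor expansion

We use two elementary facts about Hilbert-valued random variables. First, square-integrable martingale differences $X_k$ satisfy Doob's inequality
$$\mathbb E\max_{l\le n}\Big\|\sum_{k<l}X_k\Big\|^2\le4\sum_{k<n}\mathbb E\|X_k\|^2.\tag{11}$$

Second, let $\phi$ be square-integrable under $\pi$. Conditioning on $|B_k|$ shows that $|B_k|^{-1}\sum_{z\in B_k}\phi(z)$ has mean $\int\phi\,d\pi$ and covariance $\mathbb E[1/|B_k|]\operatorname{Cov}_\pi\phi$. In particular,
$$\mathbb E\Big\|\frac1{|B_k|}\sum_{z\in B_k}\phi(z)-\int\phi\,d\pi\Big\|^2\le\int\|\phi\|^2d\pi.\tag{12}$$
By (H3), the same holds conditionally on $\mathcal F_k$ when $\phi$ is $\mathcal F_k$-measurable.

Define
$$\Xi_k(\mu)=\frac1{|B_k|}\sum_{z\in B_k}q_z(\mu)-q(\mu),\qquad M_t^N=\frac1N\sum_{k<\lfloor Nt\rfloor}\Xi_k(\nu_k).$$

**Lemma 2.** *We have*
$$\mathbb E\sup_{t\le T}\langle|w|^p,\mu_t^N\rangle+\mathbb E|\mu^N|_{-J}^{p/j}\le C.\tag{13}$$
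*Moreover $\mu_t^N=\mu_0^N+\int_0^tq(\mu_s^N)\,ds+M_t^N+R_t^N$, where*
$$\mathbb E|M^N|_{-J}^2\le\frac CN,\qquad\mathbb E|R^N|_{-J}\le C\big(N^{-1}+N^{1-2\beta}\big).$$

*Proof.* Write $\theta_k^i=W_{k+1}^i-W_k^i=a_k^i+N^{-\beta}\varepsilon_k^i$. Since $|V_z[\nu_k]|\le C(1+|y|)$, Jensen's inequality gives $\|a_k^i\|_{L^p}\le C/N$. For fixed $i$, the $\varepsilon_k^i$ are independent standard Gaussian vectors. Minkowski's inequality and Doob's $L^p$ inequality therefore give
$$\Big\|\max_{k\le NT}|W_k^i|\Big\|_{L^p}\le C+CN^{1/2-\beta}\le C.$$
So $\rho_i=\max_{k\le NT}\rho(W_k^i)$ is bounded in $L^{p/j}$, where $p/j>2$. Together with (4), this proves (13). The bound on $M^N$ follows from (11), (12) and (6).

For $k<\lfloor NT\rfloor$, expand $f(W_k^i+\theta_k^i)$ to first order and average over $i$. This gives
$$\nu_{k+1}-\nu_k=\frac1N\big(q(\nu_k)+\Xi_k(\nu_k)\big)+\chi_k+r_k,\qquad\langle f,\chi_k\rangle=N^{-1-\beta}\sum_i\varepsilon_k^i\cdot\nabla f(W_k^i),$$
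where $r_k$ is the Taylor remainder. We have $\rho\le\rho_i$ on the segment $[W_k^i,W_{k+1}^i]$. By (4) and Hölder's inequality,
$$\mathbb E\|r_k\|_{-J}\le\frac CN\sum_i\mathbb E\big[\rho_i|\theta_k^i|^2\big]\le C\big(N^{-2}+N^{-2\beta}\big).$$

Given $\mathcal F_k$, the coordinates of $(\varepsilon_k^i)_i$ are centred and orthonormal. So the $\chi_k$ are martingale differences, and
$$\mathbb E\|\chi_k\|_{-J}^2\le CN^{-2-2\beta}\sum_i\mathbb E\rho_i^2\le CN^{-1-2\beta}.$$

Summing over $k$ gives the decomposition, with
$$R_t^N=\sum_{k<\lfloor Nt\rfloor}r_k+\sum_{k<\lfloor Nt\rfloor}\chi_k-\int_{\lfloor Nt\rfloor/N}^tq(\mu_s^N)\,ds.\tag{14}$$
The expected $|\cdot|_{-J}$ norms of these three terms are at most $C(N^{-1}+N^{1-2\beta})$, $CN^{-\beta}$ and $C/N$, using (11) for the second and (6) for the third. Finally, $2N^{-\beta}\le N^{-1}+N^{1-2\beta}$. ∎

## 5. Proof of Theorem 1

**Uniqueness.** Let $m\in C(\mathbb R_+,\mathcal P_1)$ solve (2). For $\lambda>0$, the function $f_\lambda=\rho/(1+\lambda\rho)$ belongs to $C_b^\infty$ and satisfies $|\nabla f_\lambda|\le jf_\lambda$. The fields $V[m_s]$ are uniformly bounded. Applying Gronwall's lemma to $\langle f_\lambda,m_t\rangle$ and letting $\lambda\downarrow0$ gives
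$$\langle\rho,m_t\rangle\le \exp(Ct)\langle\rho,\mu_0\rangle.$$
So $m$ is a path in $H^{-J}$. By (8), $m-\bar\mu$ solves (9) with $h=0$, and Lemma 1 gives $m=\bar\mu$.

**Convergence.** By (8) and Lemma 2, $e^N=\mu^N-\bar\mu$ solves (9) with $m=\mu^N$ and
$$h^N=\mu_0^N-\mu_0+M^N+R^N.$$
Independence of the initial weights and (4) give $\mathbb E\|\mu_0^N-\mu_0\|_{-J}^2\le C/N$. By (13), $|\mu^N|_{-J}$ is bounded in probability. Lemmas 1 and 2 now yield
$$|e^N|_{-J-1}=O_{\mathbb P}(\tau_N),\qquad\tau_N=N^{-1/2}+N^{1-2\beta}\to0.\tag{15}$$

It remains to change the metric. For $\gamma<p$, the set $\mathcal K_A=\{\mu:\langle|w|^p,\mu\rangle\le A\}$ is compact in $\mathcal P_\gamma$, by Prokhorov's theorem and uniform integrability. If two sequences in $\mathcal K_A$ satisfy $\|\mu_n-\mu_n'\|_{-J-1}\to0$, their limits along any common convergent subsequence agree on $C_c^\infty$. Hence $\mathsf W_\gamma(\mu_n,\mu_n')\to0$.

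Thus, uniformly on $\mathcal K_A$, a small $H^{-J-1}$ distance implies a small $\mathsf W_\gamma$ distance. By (13), for large $A$ both $\mu^N$ and $\bar\mu$ stay in $\mathcal K_A$ on $[0,T]$ with probability at least $1-C/A$. So (15) proves the theorem. ∎

## 6. Proof of Theorem 2

We use four textbook results.

* **(a) Hilbert central limit theorem** [14, Ch. 10]. Normalized sums of i.i.d. centred square-integrable vectors in a separable Hilbert space converge in law to the centred Gaussian vector with the same covariance.
* **(b) Invariance principle** (a special case of [12, Thm 7.1.4]). For each $N$, let $(X_k^N)_k$ be independent centred vectors in $\mathbb R^n$. Suppose that for every $t$, $\sum_{k<\lfloor Nt\rfloor}\mathbb E|X_k^N|^3\to0$ and $\sum_{k<\lfloor Nt\rfloor}\operatorname{Cov}X_k^N\to c(t)$, with $c$ continuous. Then the partial-sum processes converge in law in $\mathcal D$ to the continuous centred Gaussian process with independent increments and covariance $c$.
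* **(c) Approximation** [13, Thm 3.2]. Suppose $X_n^N\Rightarrow X_n$ as $N\to\infty$, $X_n\Rightarrow X$, and $\lim_n\limsup_N\mathbb P(\operatorname{dist}(X_n^N,X^N)>\lambda)=0$ for all $\lambda>0$. Then $X^N\Rightarrow X$.
* **(d) Continuous mapping** [15, Thm 1.3.6]. If $X^N\Rightarrow X$ and $S$ is continuous at every point of a set in which $X$ takes its values, then $SX^N\Rightarrow SX$.

### The driving noise

Replace the random measures in $\sqrt NM^N$ by their deterministic limits, and set
$$G_t^N=\frac1{\sqrt N}\sum_{k<\lfloor Nt\rfloor}\Xi_k(\bar\mu_{k/N}).$$
The $k$-th summand is a function of $B_k$ alone. By (H3), the summands and $\eta_0^N$ are mutually independent.

**Lemma 3.** *Under (H4), $\eta_0^N+G^N\Rightarrow\eta_0+\mathscr G$ in $\mathcal D(\mathbb R_+,H^{-J-2})$. Here $\eta_0$ has the Gaussian law in Theorem 2, and $\mathscr G$ is a G-process, continuous in $H^{-J-2}$ and independent of $\eta_0$.*

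*Proof.* Work in $H=H^{-J-2}$. By (4) and (a), $\eta_0^N\Rightarrow\eta_0$. By independence, it suffices to prove $G^N\Rightarrow\mathscr G$.

Put $g_s(z)=q_z(\bar\mu_s)-q(\bar\mu_s)$. By (6) and (7), $\|g_s(z)\|\le C(1+|y|)$ for $s\le T$, and $s\mapsto g_s$ is continuous in $L^2(\pi;H)$. Let $\zeta$ be a Gaussian white noise with intensity $ds\,\pi(dz)$. The Wiener integral
$$\mathscr G_t=\sqrt\kappa\int_0^t\!\!\int g_s(z)\,\zeta(ds,dz)$$
is a continuous $H$-valued Gaussian martingale with the covariance of a G-process.

Let $\Pi_n$ be the projection onto the first $n$ vectors of an orthonormal basis of $H$. The third moments of the summands of $\Pi_nG_t^N$ add up to $O(N^{-1/2})$. Their covariances add up to
$$\frac1N\sum_{k<\lfloor Nt\rfloor}\mathbb E\Big[\frac1{|B_k|}\Big]\operatorname{Cov}_\pi(\Pi_ng_{k/N})\longrightarrow\kappa\int_0^t\operatorname{Cov}_\pi(\Pi_ng_s)\,ds.$$
By (b), $\Pi_nG^N\Rightarrow\Pi_n\mathscr G$. Since $\mathscr G$ is continuous, $\Pi_n\mathscr G\to\mathscr G$ locally uniformly. Finally, (11) and (12) give
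$$\limsup_N\,\mathbb E\sup_{t\le T}\|(I-\Pi_n)G_t^N\|^2\le4\int_0^T\!\!\int\|(I-\Pi_n)g_s\|^2\,d\pi\,ds.$$
The right side tends to zero as $n\to\infty$, by dominated convergence. Apply (c). ∎

### Convergence

In the equation for $e^N$, split $m=\mu^N$ as $\bar\mu+e^N$. This gives the exact identity
$$e^N=S(h^N+c^N),\qquad c_t^N=-\int_0^t\operatorname{div}\big(U[e_s^N]e_s^N\big)\,ds.\tag{16}$$
By (5) and (15),
$$|c^N|_{-J-2}\le C|e^N|_{-J-1}^2=O_{\mathbb P}(\tau_N^2).\tag{17}$$

Next, apply (11), (12) and (7) to the martingale differences $\Xi_k(\nu_k)-\Xi_k(\bar\mu_{k/N})$. We obtain
$$\mathbb E\big|\sqrt NM^N-G^N\big|_{-J-2}^2\le C\,\mathbb E|e^N|_{-J-1}^2\longrightarrow0.\tag{18}$$
The limit holds because $|e^N|_{-J-1}$ tends to zero in probability and, by (13), is bounded in $L^{p/j}$ with $p/j>2$.

Multiplying (16) by $\sqrt N$ gives
$$\eta^N=S\Big(\eta_0^N+G^N+\big(\sqrt NM^N-G^N\big)+\sqrt N\,c^N+\sqrt N\,R^N\Big).\tag{19}$$
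When $\beta>3/4$, the last three terms tend to zero in probability for $|\cdot|_{-J-2}$, by (18), (17) and Lemma 2 respectively. Lemma 3 and (d) give
$$\eta^N\Rightarrow\eta:=S(\eta_0+\mathscr G)$$
in $\mathcal D(\mathbb R_+,H^{-J-4})$, and hence in $\mathcal D(\mathbb R_+,H^{-K})$.

### The limit equation

The process $\eta$ is continuous, and it satisfies (3) by the definition of $S$. Moreover, $(\eta_r)_{r\le s}$ is a continuous function of $\eta_0$ and $(\mathscr G_r)_{r\le s}$. It is therefore independent of the increments of $\mathscr G$ after time $s$. So $\eta$ is a weak solution.

Conversely, let $\eta'$ be a weak solution with the same initial law, driven by $\mathscr G'$. Lemma 1 with $L=K+1$ gives $\eta'=S(\eta_0'+\mathscr G')$ almost surely. The variables $\eta_0'$ and $\mathscr G'$ are independent with prescribed laws. This determines the joint law of the variables $\langle f,\eta_t'\rangle$, for $f\in C_c^\infty$ and $t\ge0$. These evaluations generate the Borel $\sigma$-field of $C(\mathbb R_+,H^{-K})$, so $\eta'$ and $\eta$ have the same law. ∎

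## 7. Proof of Theorem 3

Let $1/2<\beta\le3/4$. Only $R^N$ needs a closer look. Carrying the expansion in Lemma 2 one order further gives
$$r_k=\tfrac12N^{-2\beta}\Delta\nu_k+\chi_k'+r_k',\qquad\langle f,\chi_k'\rangle=\tfrac12N^{-1-2\beta}\sum_i\big(\varepsilon_k^i\otimes\varepsilon_k^i-I_d\big):\nabla^2f(W_k^i).$$
By (4), Hölder's inequality and $3\beta>1+\beta$,
$$\mathbb E\|r_k'\|_{-J}\le\frac CN\sum_i\mathbb E\Big[\rho_i\big(|a_k^i|^2+N^{-\beta}|a_k^i||\varepsilon_k^i|+|\theta_k^i|^3\big)\Big]\le CN^{-1-\beta}.$$
The $\chi_k'$ are martingale differences with $\mathbb E\|\chi_k'\|_{-J}^2\le CN^{-4\beta}\le CN^{-1-2\beta}$. Inserting these bounds in (14) and using (11), we get
$$\mathbb E\Big|R^N-\tfrac12N^{1-2\beta}\int_0^{\cdot}\Delta\mu_s^N\,ds\Big|_{-J}\le CN^{-\beta}.$$
By (15), $|\Delta e^N|_{-J-3}\to0$ in probability. Since $\beta<1$, it follows that
$$\big|N^{2\beta-1}R^N-b\big|_{-J-3}\to0\quad\text{in probability}.\tag{20}$$

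If $\beta=3/4$, then (17)–(20) and Lemma 3 give $\eta^N\Rightarrow S(\eta_0+\mathscr G+b)$ in $\mathcal D(\mathbb R_+,H^{-J-5})$. The limit is characterized exactly as in Section 6.

If $\beta<3/4$, then $\mu_0^N-\mu_0$, $M^N$ and $c^N$ are all $o_{\mathbb P}(N^{1-2\beta})$ for $|\cdot|_{-J-2}$. So (16), (20) and (10) give
$$\big|N^{2\beta-1}e^N-Sb\big|_{-J-4}\to0\quad\text{in probability}.$$
If $Sb$ vanished identically, (9) would give $b=0$, and hence $\Delta\mu_0=0$. This is impossible, because the Fourier transform of a probability measure does not vanish near the origin. ∎
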